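# Dynamic Connectivity in Disk Graphs: Faster Updates and a Polynomial Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disk graph of a set $S$ of disks in the plane has a vertex for each disk and an edge for each intersecting pair. We study how to maintain $S$ under insertions and deletions while answering whether two given disks are connected in this graph. For $n$ disks of arbitrary radii, the best previous update time is about $n^{7/8}$, and it has been open whether polylogarithmic time per operation is possible. We show that it is not, unless Hopcroft's point–line incidence problem can be solved in near-linear time. If that problem needs $n^{4/3-o(1)}$ time, as conjectured, then an operation needs $n^{1/3-o(1)}$ time. We also reduce the update time to $\tilde O(n^{4/5})$ for arbitrary radii, and to $\tilde O(n^{3/4})$ when the ratio of the radii is polynomial in $n$. Queries take polylogarithmic time. All upper bounds are expected and amortized.

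## 1 Introduction

Consider a set $S$ of at most $n$ closed disks in the plane, with arbitrary positive radii. Its *disk graph* $G(S)$ has vertex set $S$, and two disks are adjacent when they intersect. In the *fully dynamic connectivity* problem, an update inserts or deletes a disk, and a query asks whether two disks of $S$ are joined by a path in $G(S)$. We write $\Psi$ for the ratio of the largest radius to the smallest. The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.

Chan, Pătraşcu, and Roditty [7] obtained the first sublinear update time, about $n^{20/21}$. Chan and Huang [6] improved it to about $n^{7/8}$, with constant query time. To our knowledge this is the best previous bound, even when $\Psi$ is only assumed to be polynomial in $n$. Baumann et al. [2] achieved $\tilde O(\Psi)$ update time, and $\tilde O(1)$ update time for arbitrary radii if there are only insertions or only deletions. For axis-parallel squares, van der Hoog, Nusser, Rotenberg, and Staals [11] obtained a bound polynomial in $\log n$ and $\log\Psi$. These results leave open whether disks admit polylogarithmic time, or at least a polylogarithmic dependence on $\Psi$.

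We answer both questions negatively, conditional on the hardness of *Hopcroft's problem*: given $n$ points and $n$ lines, decide whether some point lies on some line. This problem can be solved in $O(n^{4/3})$ time [8], and that is optimal for a natural class of algorithms [9]. We reduce it to $O(n)$ connectivity operations on disks.

We then give a Las Vegas data structure with $\tilde O(n^{4/5})$ update time and $\tilde O(1)$ query time. For polynomial $\Psi$, the update time drops to $\tilde O(n^{3/4})$. A gap to the lower bound remains. Also, the structure of [6] has constant query time and can test whether the whole graph is connected, which ours does not offer.

Our starting point is the shortest path algorithm of Brewer and Wang [4], which extends that of Cabello and Jejčič [5]. Its key idea is that a segment heading for a site of an additively weighted Voronoi diagram crosses only regions whose sites are at least as near to the segment's starting point. We use this idea twice. It limits the number of ways in which connected components can meet a few overlapping disks. It also lets a query test a whole component against many disks with $O(1)$ nearest neighbor searches.

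**Related work.** Working in phases and classifying components by the updated objects they meet is due to Afshani and Chan [1], and is also the framework of [6]. We avoid computing the classes exactly. We keep coarser groups, and a majority vote on a random sample certifies that each group can be treated as a single vertex. Lemma 2 below is a variant of the decremental result of [2]. Lemma 4 can also be derived from a planarity theorem of Keszegh [13]. The area argument in Lemma 5 is the one behind geometric separator theorems [16]. Dynamic spanners for disk graphs, with bounds depending on $\Psi$, were recently studied in [3].

Section 2 fixes notation and tools. Section 3 presents the data structure, and Section 4 proves the lower bound.

## 2 Preliminaries

We work on a real RAM with square roots. Our answers to queries are always correct, so we may assume that the sequence of operations is fixed before any random choice is made.

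Let $|pq|$ be the distance between points $p$ and $q$, and let $B(p,r)$ be the closed disk with center $p$ and radius $r$. For a disk $D$ with center $c_D$ and radius $r_D$, the *weighted distance* of a point $p$ is $d_D(p)=|c_Dp|-r_D$. Thus $p\in D$ if and only if $d_D(p)\le 0$. For a set $A$ of disks, a *nearest neighbor* of $p$ is a disk of $A$ minimizing $d_D(p)$, that is, a disk whose additively weighted Voronoi region contains $p$. We denote one by $\beta_p(A)$, breaking ties by a fixed order.

A disk *hits* a set of disks if it intersects one of them. So $D$ hits $A$ if and only if the weighted distance from $c_D$ to $\beta_{c_D}(A)$ is at most $r_D$. We identify a connected set of disks with its union.

The following is the form in which we need the argument of [4].

**Observation 1.** *Let $D\in A$ and $x\in D$, and let $p$ lie on the segment from $x$ to $c_D$. Then every nearest neighbor $E$ of $p$ in $A$ contains $x$.*

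*Proof.* We have $d_E(x)\le d_E(p)+|px|\le d_D(p)+|px|=d_D(x)\le 0$. These steps use, in order, the triangle inequality, the choice of $E$, the position of $p$, and $x\in D$. ∎

We use two known data structures.

* A *neighbor structure* [12] maintains a set $A$ of disks under insertions and deletions in $\tilde O(1)$ expected amortized time, and finds $\beta_p(A)$ in $\tilde O(1)$ time.
* A *connectivity structure* [10] maintains a spanning forest of a graph under edge insertions and deletions in $\tilde O(1)$ amortized time, and answers connectivity queries in $\tilde O(1)$ time.

## 3 The data structure

We describe the structure, then analyze its running time, and then show that its answers are correct. A better bound for polynomial $\Psi$ follows at the end.

### 3.1 Description

The updates are divided into *phases* of $q$ updates, and everything is rebuilt at the start of each phase. In this section, $n$ is the number of disks at that moment, or a large constant if there are fewer. We take $q=\lceil n^{1/5}\rceil$, although the analysis uses only $q=O(n^{1/4})$ until its last step.

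Disks present at the start of the phase are *old*, and disks inserted during it are *new*. Let $P$ be the set of new disks currently present. A *component* always means a connected component of the disk graph of the old disks currently present. Distinct components are disjoint subsets of the plane, and during a phase components can only break apart. Let $C(v)$ be the component of an old disk $v$.

**Groups.** We partition the old disks into *groups*, each a union of components. Initially there is one group. Each group $g$ stores a *sample* of $k=\lceil 100\ln n\rceil$ of its disks, drawn independently and uniformly. A disk $D$ is *heavy* for $g$ if it hits $C(v)$ for more than $k/2$ of the sample entries $v$. We maintain the following invariant.

> **(I)** Every disk of $P$ that hits a group is heavy for that group.

We also maintain a graph $H$ whose vertices are the groups and the disks of $P$. It has an edge between two intersecting disks of $P$, and an edge between $D\in P$ and each group that $D$ hits. Algorithm 1 restores (I) for one group.

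```
Algorithm 1

Repair(g):
  draw a fresh sample for g
  if some D in P hits g but is not heavy for g:
      Split(g, D)
  else:
      recompute the edges of H at g

Split(g, D):
  move all components of g that D hits into a new group g'
  Repair(g); Repair(g')
```

A split leaves both groups nonempty, because $D$ hits $g$ but misses the component of some sample entry. Hence the recursion terminates.

**Updates.** There are three cases.

* To insert $D$, add it to $P$ and to $H$, with edges to the disks of $P$ that it intersects. Then visit each group $g$ that $D$ hits. Add the edge $Dg$ if $D$ is heavy for $g$, and otherwise call Split$(g,D)$.
* To delete a new disk, remove it from $P$ and $H$.
* To delete an old disk, remove it from its group $g$ and update the components. All resulting pieces stay in $g$. Call Repair$(g)$, or discard $g$ if it has become empty.

**Queries.** Two old disks in the same component are connected. In any other case, we replace each old query disk $v$ by a disk of $P$ that hits $C(v)$, and answer "no" if there is none. We then test whether the two resulting disks are connected in $H$.

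It remains to explain how to find a disk of $P$ that hits a component $C$. The *landmarks* of a set of disks are the corners of their axis-parallel bounding squares, together with the intersection points of distinct boundary circles. We keep the $O(q^2)$ landmarks of all new disks inserted so far in the phase, including those already deleted.

Let $z$ be a point of $C$, and let $\delta$ be the length of the diagonal of its bounding box. Then
$$C\subseteq B(z,\delta)\qquad\text{and}\qquad \operatorname{diam}C\ge\delta/2 .$$
Let $A$ be the set of landmarks in the axis-parallel square with center $z$ and side $60\delta$. Let $O_A$ be the smallest disk containing the bounding box of $A$; it may be a point or empty. We call $C$ *plain* if $O_A$ has diameter at most $\delta$ and is disjoint from $C$.

* If $C$ is plain, let $Y$ be the $O(1)$ points in $B(z,3\delta)$ of the square grid of spacing $\delta/16$ through $z$. We test only the disks $\beta_y(P)$ for $y\in Y$.
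* Otherwise we consult a list, stored with $C$, of the disks of $P$ that hit $C$. The list is updated lazily: we first replay those updates of the phase that it has not yet seen. A newly formed component starts with an empty list and has seen no updates.

### 3.2 Implementation and time analysis

We show that a phase takes $\tilde O(n)$ expected time, plus $\tilde O(1)$ per query.

We keep a neighbor structure for $P$ and for each group, an array for sampling from each group, and a connectivity structure for $H$. The landmarks are stored in a range tree that returns the bounding box of $A$ in $\tilde O(1)$ time. Rebuilding this tree after each insertion costs $\tilde O(q^3)$ per phase. The components are handled as follows.

**Lemma 2.** *In $\tilde O(n)$ expected time per phase, we can maintain the label $C(v)$ of every old disk, and the disk list, bounding box, and neighbor structure of every component.*

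*Proof.* Order the old disks by radius, breaking ties arbitrarily. Cover the plane by six closed $60^\circ$ cones with apex $c_v$. Let $N_j(v)$ be the set of present old disks that are larger than $v$, intersect $v$, and have their center in cone $j$.

Any two disks $u,w\in N_j(v)$ intersect. Indeed, if $|c_vc_u|\ge|c_vc_w|$, then
$$|c_uc_w|\le |c_vc_u|\le r_u+r_v\le r_u+r_w .$$
Join $v$ to one disk of each nonempty $N_j(v)$. The resulting sparse graph has the right components, by induction on the smaller endpoint of an edge, from large to small. For an edge $vu$ with $u\in N_j(v)$, the chosen disk of $N_j(v)$ is either $u$, or is joined to $u$ by an edge of the disk graph whose endpoints are both larger than $v$.

Give the old disks random priorities, and always choose the disk of least priority in $N_j(v)$. It can be found in $\tilde O(1)$ time with a range tree on the radius, the two linear functions bounding the cone, and the priority, whose canonical subsets store neighbor structures. When $N_j(v)$ has $t$ elements and loses one, the choice changes with probability $1/t$. So there are $O(n\log n)$ expected changes in total.

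Store the sparse graph in a connectivity structure. To delete $v$, first insert the replacements for the edges that chose $v$; this merges no components. Then delete the edges at $v$ one at a time. Whenever a tree of the spanning forest falls apart, traverse the two sides in lockstep, and move the smaller side into a new component record. Each disk moves $O(\log n)$ times, and each move takes $\tilde O(1)$ time. ∎

**The cost of moving disks.** Split$(g,D)$ repeatedly finds a disk of $g$ that intersects $D$ and moves its whole component. This takes $\tilde O(1)$ time per moved disk.

Suppose the components hit by $D$ contain more than $2/3$ of the disks of $g$. By Hoeffding's inequality, $D$ fails to be heavy with probability at most $e^{-k/18}\le n^{-5}$. This bound applies because the new disks of the phase are fixed in advance, and neither $g$ nor its components change while a sample is in use.

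A phase has at most $n$ splits, and hence $O(n)$ samples. So with probability $1-O(n^{-3})$, every split moves at most $2/3$ of its group. Since groups never grow, each disk then moves $O(\log n)$ times. In the remaining event the moves cost $\tilde O(n^2)$. Their expected cost is therefore $\tilde O(n)$.

**The number of groups.** Let $Z$ be the set of old disks deleted during the phase. Let $W$ consist of $Z$ and all new disks of the phase, so $|W|\le q$. We call the components at the end of the phase *atoms*. The *trace* of a set in the plane is the set of disks of $W$ that intersect it. Let $\kappa$ be the number of distinct traces of atoms. These notions appear only in the analysis.

**Lemma 3.** *A phase creates at most $\kappa+q$ groups.*

*Proof.* We claim that a split never separates two atoms with the same trace. If their trace contains a disk of $Z$ that is still present, then they lie in the same component. Otherwise each of them is itself a component, and the splitting disk hits both or neither. This proves the claim.

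Right after the last split that affects it, a group contains an atom or a disk of $Z$. That atom or disk never moves again. Charge the group to the trace of the atom, or to the disk. By the claim, nothing is charged twice. ∎

**Lemma 4.** $\kappa=O(q^4)$.

*Proof.* By the Sauer–Shelah lemma [14], it suffices to show that the traces shatter no five disks $D_1,\dots,D_5$. Suppose they do. Then for each pair $\{i,j\}$ there is an atom $C_{ij}$ that meets exactly $D_i$ and $D_j$ among the five.

Draw a curve that goes straight from $c_{D_i}$ to a point of $C_{ij}\cap D_i$, then inside $C_{ij}$ to a point of $C_{ij}\cap D_j$, and then straight to $c_{D_j}$. We show that the curves of disjoint pairs $\{i,j\}$ and $\{a,b\}$ do not meet.

* Their middle parts lie in distinct atoms, so these are disjoint.
* The straight parts of the first curve lie in $D_i\cup D_j$, which $C_{ab}$ avoids. The same holds with the two curves exchanged.
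* Suppose two straight parts meet at a point $p$, and let $E$ be a nearest neighbor of $p$ among the five disks. By Observation 1, $E$ contains a point of $C_{ij}$ and a point of $C_{ab}$. Then $E\in\{D_i,D_j\}\cap\{D_a,D_b\}$, which is impossible.

We have mapped $K_5$ continuously to the plane so that vertex-disjoint edges have disjoint images. This contradicts the van Kampen–Flores theorem [15]. ∎

Testing whether a disk hits a group, or is heavy for it, takes $\tilde O(1)$ time. Apart from moves and recursive calls, Repair thus takes $\tilde O(q)$ time, and it is called $O(\kappa+q)$ times. The remaining work of an update is $\tilde O(1)$ per group and per disk of $P$. So, apart from the costs bounded earlier, the updates of a phase take $\tilde O(q(\kappa+q))$ time.

**The cost of queries.** A query takes $\tilde O(1)$ time, except for replaying updates. Replaying costs $\tilde O(q)$ over the lifetime of a component. Each deletion destroys at most one component, so all but $q$ of the components that ever exist in the phase are atoms. We therefore count the atoms that are ever found not to be plain.

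A set of pairs $(w,\rho)$, each a point and a positive number, is *spaced* if the following holds for every integer $i$: pairs with $\rho\in[2^i,2^{i+1})$ have their points at mutual distance at least $2^i$. An atom $C$ is *$K$-close* to $(w,\rho)$ if $\operatorname{dist}(w,C)\le K\rho$ and $\operatorname{diam}C\ge\rho/K$.

**Lemma 5.** *For a constant $K\ge1$ and a spaced set of $M$ pairs, $O(M+\sqrt{Mn\log n})$ atoms are $K$-close to some pair.*

*Proof.* Fix a pair $(w,\rho)$. Let $m$ be the number of old disks that meet $B(w,(K+1)\rho)$ and have radius in $[\rho/(24Kn),\rho]$. We show that $O(1+\sqrt m)$ atoms are $K$-close to the pair.

Each such atom contains a path in $B(w,(K+1)\rho)$ whose endpoints are $\rho/(2K)$ apart. Consider the disks of the atom that meet this path. If one has radius more than $\rho$, then the atom contains a disk of radius $\rho$ inside $B(w,(K+3)\rho)$. By area, this happens for $O(1)$ atoms.

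For any other such atom, the Vitali covering lemma selects pairwise disjoint disks among these whose threefold enlargements cover the path. Their radii sum to at least $\rho/(12K)$. After we discard those of radius below $\rho/(24Kn)$, the sum is still at least $\rho/(24K)$.

Over all these atoms, the selected disks are pairwise disjoint, lie in $B(w,(K+3)\rho)$, and number at most $m$. Their squared radii sum to $O(\rho^2)$. By Cauchy–Schwarz, their radii sum to $O(\rho\sqrt m)$, so there are $O(\sqrt m)$ such atoms.

An old disk contributes to $m$ for only $O(\log n)$ ranges $[2^i,2^{i+1})$ of $\rho$. Since the set is spaced, it contributes for $O(1)$ pairs in each range. The values $m$ thus sum to $O(n\log n)$, and a second use of Cauchy–Schwarz completes the proof. ∎

**Lemma 6.** *Only $\tilde O(q^2+q\sqrt n)$ atoms are ever found not to be plain.*

*Proof.* Let $F$ be the set of landmarks at the end of the phase. Order it as $w_1,w_2,\dots$, each time taking a point farthest from those already taken. For $i\ge2$, let $\rho_i$ be the distance from $w_i$ to $\{w_1,\dots,w_{i-1}\}$. The $\rho_i$ are nonincreasing, and the pairs $(w_i,\rho_i)$ form a spaced set.

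Let $x,y\in F$ be at distance $a>0$. We claim that some $i\ge 2$ satisfies
$$a/4\le\rho_i\le 3a/2\qquad\text{and}\qquad |w_ix|\le 5a/4. \tag{1}$$
Take the prefix consisting of $w_1$ and all $w_i$ with $\rho_i\ge a/4$. It contains a point within distance $a/4$ of $x$ and a point within distance $a/4$ of $y$. These two points are distinct and at most $3a/2$ apart. The later of them satisfies (1).

Now suppose an atom $C$ is found not to be plain, with landmark set $A\subseteq F$. If $|A|=1$, then $C$ contains that landmark, which accounts for at most $|F|$ atoms.

Otherwise let $x,y\in A$ realize the diameter $a$ of $A$. Then $\operatorname{diam}O_A\le 2a$. Also $a\le85\delta$, so $\operatorname{diam}C\ge a/170$. There are two cases.

* If $\operatorname{diam}O_A>\delta$, then $\operatorname{dist}(x,C)\le|xz|\le43\delta\le86a$.
* Otherwise $C$ meets $O_A$, and $\operatorname{dist}(x,C)\le2a$.

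In both cases, (1) shows that $C$ is $400$-close to some $(w_i,\rho_i)$. Apply Lemma 5 with $M=O(q^2)$. ∎

Replaying therefore costs $\tilde O(q^3+q^2\sqrt n)=\tilde O(n)$ per phase. Altogether, for any $q=O(n^{1/4})$, a phase takes expected time
$$\tilde O(n+q\kappa), \tag{2}$$
plus $\tilde O(1)$ per query. By Lemma 4, the bound (2) is $\tilde O(n)$ for $q=\lceil n^{1/5}\rceil$. We charge it to the $q$ updates of the preceding phase; the first phase starts with no disks.

### 3.3 Correctness

Invariant (I) holds after every update. A group is repaired whenever its disks or components change, and every inserted disk is checked against all groups.

**Observation 7.** *Two disks of $P$ are connected in $G(S)$ if and only if they are connected in $H$.*

*Proof.* On a path in $G(S)$, two successive new disks either intersect or hit a common component. In the latter case they hit a common group. So the path gives a walk in $H$.

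Conversely, suppose $D,E\in P$ are adjacent in $H$ to the same group. By (I), each hits the components of more than half of its sample entries. Some component is therefore hit by both, and $D$ and $E$ are connected in $G(S)$. Since no two groups are adjacent in $H$, the observation follows. ∎

A component that no disk of $P$ hits is a connected component of $G(S)$. Hence the query procedure is correct, provided that it finds a hitting disk whenever one exists. This is immediate when the stored list is used. The next lemma covers the other case.

**Lemma 8.** *If $C$ is plain and some disk of $P$ hits it, then $\beta_y(P)$ hits $C$ for some $y\in Y$.*

*Proof.* If $z$ lies in a disk of $P$, take $y=z$. Otherwise, since $C$ is connected, it contains a point $p$ on the boundary of the union of $P$. This point lies on the circle $\partial D$ of some $D\in P$, and in the interior of no disk of $P$. We find $y\in Y$ with $\beta_y(P)=D$.

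First, $r_D>10\delta$. Otherwise the corners of the bounding square of $D$ would all belong to $A$. This would give $p\in D\subseteq O_A$, although $C$ avoids $O_A$.

Consider the two arcs of $\partial D$ of length $\delta$ that start at $p$. The set $O_A\cap\partial D$ is connected, avoids $p$, and has diameter at most $\delta$. If it met both arcs, it would contain the rest of the circle, whose diameter exceeds $\delta$. So one of the arcs, say $\alpha$, avoids $O_A$.

As $\alpha\subseteq B(z,2\delta)$, this arc contains no landmark, so it meets no other circle of $P$. Its endpoint $p$ is interior to no disk of $P$. It follows that $D$ is the only disk of $P$ that meets $\alpha$.

Let $m$ be the midpoint of $\alpha$. Move from $m$ toward $c_D$ by $\delta/8$, and choose $y\in Y$ within $\delta/16$ of the point reached. Then $y\in D$ and $|ym|\le3\delta/16$.

Let $x$ be the point of $\partial D$ nearest to $y$, so that $|xm|\le2|ym|\le3\delta/8$. Each half of $\alpha$ has length $\delta/2$, and its chord is longer than $3\delta/8$ because $r_D>10\delta$. Hence $x\in\alpha$.

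Finally, $y$ lies on the segment from $x$ to $c_D$. By Observation 1, $\beta_y(P)$ contains $x$, and so it equals $D$. ∎

We have proved our main upper bound.

**Theorem 9.** *Connectivity in the disk graph of at most $n$ disks of arbitrary radii can be maintained under insertions and deletions with $\tilde O(n^{4/5})$ update time and $\tilde O(1)$ query time. Both bounds are expected and amortized, and all answers are correct.*

**Extension to polynomial radius ratio.** When $\log\Psi=\tilde O(1)$, the same structure works with longer phases, because Lemma 4 can be sharpened.

**Lemma 10.** *If $\log\Psi=\tilde O(1)$, then $\kappa=\tilde O(q^3+q\sqrt n)$.*

*Proof.* Let $F$ now be the $O(q^2)$ landmarks of $W$, and let $K$ be a sufficiently large constant. For an atom $C$, define $z$ and $\delta$ as before.

*Atoms with a landmark in $B(z,K\delta)$.* The values $\delta$ of all atoms fall in $O(\log(n\Psi))$ ranges $[2^i,2^{i+1})$. For each range, take a maximal subset of $F$ with mutual distances at least $2^i$, and pair its points with $2^i$. This gives a spaced set of $\tilde O(q^2)$ pairs, and each of these atoms is $(2K+1)$-close to one of them. By Lemma 5, there are $\tilde O(q^2+q\sqrt n)$ such atoms.

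*The other atoms.* We show that each has the trace of an axis-parallel segment, possibly a single point. Such segments have three real parameters, so they have $O(q^3)$ traces by the standard bound on sign patterns of polynomials [14].

Translate and scale so that $z$ is the origin and $\delta=1$. Let $\Gamma$ be the set of boundary circles of $W$ that meet $B(z,10)$. Since $B(z,K)$ contains no landmark, these circles have radius at least $(K-10)/3$, and no two of them meet in $B(z,K)$.

Inside $B(z,\sqrt K)$, each circle of $\Gamma$ stays within distance $O(1)$ of its tangent at a point of $B(z,10)$. Suppose two of these tangents formed an angle of at least $1^\circ$. They would cross at distance $O(1)$ from $z$, and be $\Omega(\sqrt K)$ apart where they leave $B(z,\sqrt K)$. For large $K$, this would force the two circles to cross in $B(z,K)$. Hence all tangent directions of $\Gamma$ inside $B(z,100)$ differ by at most $2^\circ$.

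After exchanging the axes if necessary, the arcs of $\Gamma$ that pass through $B(z,10)$ are thus disjoint graphs of functions on $[-10,10]$, with slopes in $[-2,2]$. Since $C\subseteq B(z,1)$ is connected, the arcs it meets are consecutive in their vertical order.

If $C$ meets no arc, then it has the trace of the point $z$. Otherwise let $\sigma$ be the segment of the vertical axis between the lowest and the highest arc that $C$ meets. Then $\sigma\subseteq B(z,3)$, and $\sigma$ meets exactly the same circles as $C$.

Now take the part over $[-1,1]$ of one arc that $C$ meets. Together with $C$ and $\sigma$, it forms a connected subset of $B(z,10)$ that avoids every circle missed by $C$. So $C$ and $\sigma$ lie on the same side of each such circle, and they have the same trace. ∎

For $q=\lceil n^{1/4}\rceil$, Lemma 10 makes the bound (2) equal to $\tilde O(n)$.

**Theorem 11.** *If $\log\Psi=\tilde O(1)$, and in particular if $\Psi=n^{O(1)}$, then the update time in Theorem 9 can be reduced to $\tilde O(n^{3/4})$.*

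## 4 The lower bound

We turn each input point into a disk, and each input line into two disjoint disks. A point's disk will meet both disks of a line exactly when the point lies on that line. Two inversions make this exact for arbitrary real input.

**The construction.** Consider $n$ distinct points and $n$ lines. Choose a point $o$ that differs from the input points and lies on no input line. For example, take its first coordinate larger than those of all points and vertical lines, and then place it above all other lines.

Let $\iota$ be inversion in the unit circle around $o$, acting on the plane extended by $\infty$. It maps each line $\ell$ to a circle through $o$, with some center $c_\ell$ and radius $R_\ell$. Thus $p\in\ell$ if and only if $|\iota(p)c_\ell|=R_\ell$.

Let $\rho$ be one third of the minimum among the radii $R_\ell$ and the pairwise distances between $o$ and the points $\iota(p)$. A closest pair computation finds $\rho$ in $O(n\log n)$ time. Define
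$$T_p=B(\iota(p),\rho),\qquad I_\ell=B(c_\ell,R_\ell-\rho),\qquad E_\ell=\{x:|xc_\ell|\ge R_\ell+\rho\}\cup\{\infty\}.$$

**Observation 12.** *The sets $T_p$ are pairwise disjoint, $I_\ell$ and $E_\ell$ are disjoint, and none of these sets contains $o$. Moreover, $T_p$ meets both $I_\ell$ and $E_\ell$ if and only if $p\in\ell$.*

*Proof.* The first statement follows from the choice of $\rho$ and from $|oc_\ell|=R_\ell$. For the second, $T_p$ meets $I_\ell$ exactly when $|\iota(p)c_\ell|\le R_\ell$, and it meets $E_\ell$ exactly when $|\iota(p)c_\ell|\ge R_\ell$. ∎

Each of these sets is one closed side of a circle and avoids $o$. Applying $\iota$ again therefore turns each into an ordinary closed disk, and preserves all intersections.

Insert the $n$ disks $\iota(T_p)$. Then, for each line $\ell$, insert $\iota(I_\ell)$ and $\iota(E_\ell)$, ask whether they are connected, and delete them. By Observation 12, the answer is "yes" exactly when $\ell$ contains an input point. This takes $5n$ updates and $n$ queries, with at most $n+2$ disks present at any time.

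Suppose the coordinates of the points and the coefficients of the lines are integers of absolute value $n^{O(1)}$. We can choose $o$ in the same range. Then $1/\rho$ is $n^{O(1)}$, and each set of the construction contains a disk of radius $\rho$ within distance $n^{O(1)}$ of $o$. So its image under $\iota$ has radius at least $n^{-O(1)}$. Each set is also at distance at least $\rho$ from $o$, so its image has radius at most $1/\rho$. Hence $\Psi=n^{O(1)}$.

**Theorem 13.** *Suppose fully dynamic connectivity in disk graphs can be solved with amortized time $t(n)$ per operation, even offline. Then Hopcroft's problem can be solved in $O(n\log n+n\,t(n+2))$ time. For polynomially bounded integer input, the data structure only needs to handle $\Psi=n^{O(1)}$.*

In particular, if Hopcroft's problem needs $n^{4/3-o(1)}$ time, then $t(n)\ge n^{1/3-o(1)}$. Moreover, a bound polynomial in $\log n$ and $\log\Psi$, like the one known for squares [11], would solve the integer version of Hopcroft's problem in $\tilde O(n)$ time.
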